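\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathcal K}}
\def\E{{\mathcal E}}
\def\OO{{\mathcal O}}
\def\ve{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Semiprojective Real Kirchberg Algebras]{Real UCT Kirchberg Algebras with
Finitely Generated $K$-Theory are Semiprojective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L35, 46L80}

\begin{abstract}
We prove that a separable unital real $C^*$-algebra which absorbs the real Cuntz
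algebra $\OO_\infty^\R$ is semiprojective if and only if its complexification is.
Together with Enders' theorem on complex Kirchberg algebras, this settles the real
version of Blackadar's conjecture: a real Kirchberg algebra in the UCT class is
semiprojective iff its $K$-theory is finitely generated. In particular, the exotic
Cuntz algebras are semiprojective. Our proof assembles a $2$-sphere of complex lifts
into an approximate real lift, using the odd-dimensional real representations of
$SO(3)$. In the Appendix, we show that the $d$-sphere admits the required
odd-dimensional approximate representations iff $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Semiprojective $C^*$-algebras are the noncommutative counterparts of absolute
neighborhood retracts. In its present form the notion is due to Blackadar
\cite{blackadar-shape}, and it has become the standard way of expressing that
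approximate solutions to a system of relations lie near exact solutions
\cite{loring}. Among the first simple examples were the Cuntz algebras $\OO_n$.
Blackadar conjectured that a Kirchberg algebra satisfying the Universal Coefficient
Theorem (UCT) is semiprojective precisely when its $K$-theory is finitely generated
(see \cite{blackadar-simple}). After partial solutions by Blackadar
\cite{blackadar-simple}, Szyma\'nski \cite{szymanski} and Spielberg
\cite{spielberg}, the conjecture was proved by Enders \cite{enders}.

The same problem arises over the real numbers, where it concerns approximate
solutions which respect an antilinear symmetry. Real UCT Kirchberg algebras were
classified by Boersema, Ruiz and Stacey \cite{brs}, and there are many more of them
than the evident real forms of the familiar examples. For instance, when $n\geq 3$ is
odd, $\OO_n$ has a second real form $\E_n$, the exotic Cuntz algebra
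\cite{boersema-range, brs}. The graph algebra methods of \cite{szymanski, spielberg}
cannot be applied directly to $\E_n$, since it is not the algebra of any directed
graph with involution \cite[Corollary 4.3]{boersema-graph}. To our knowledge, it has
not been determined which real Kirchberg algebras are semiprojective, or even whether
$\E_n$ is.

In this paper, we answer this question. We show in Theorem \ref{thm:kirchberg} that a
real Kirchberg algebra $A$ is semiprojective if and only if its complexification
$A_\C$ is. Under the UCT, this happens if and only if the groups $KO_i(A)$ are
finitely generated.

Semiprojectivity passes from $A$ to $A_\C$ for formal reasons. The difficulty is in
the other direction, because a complex lift of a real homomorphism need not be real,
and its average with its conjugate need not be multiplicative. Earlier real
perturbation theorems, such as that of Loring and S\o rensen on almost commuting real
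symmetric matrices \cite{loring-sorensen}, were obtained by reworking the complex
proofs; see also \cite{blr}, and see \cite{phillips} for the related problem of
equivariant semiprojectivity. Our main result (Theorem \ref{thm:descent}) is instead
a descent theorem. It says that semiprojectivity passes from $A_\C$ to $A$ whenever
$A$ is separable and unital and $A\cong A\otimes \OO_\infty^\R$. It does not require
$A$ to be simple or nuclear, or to satisfy the UCT.

The proof has three steps. First, the semiprojectivity of $A_\C$ provides a family of
complex lifts, indexed by $S^2$, in which antipodal points carry conjugate lifts.
Quantizing the sphere at integer spin $j$ turns this family into an almost
multiplicative \emph{real} lift of $2j+1$ copies of the given homomorphism. Second, a
single complex lift is already an exact real lift of two copies, and we use it,
together with the isometries of $\OO_\infty^\R$, to cancel $2j$ of the copies. The
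essential point is that the resulting displacement is bounded independently of $j$.
Third, this uniformity allows us to iterate the construction and converge to an exact
lift.

That the $2$-sphere should suffice is suggested by Atiyah's calculation of the Real
$K$-theory of spheres with the antipodal involution \cite{atiyah}, which rests on the
relation $\eta^3=0$ in $KO_*(\R)$. In Section \ref{sec:appendix} we check that no
sphere of smaller dimension can play the same role.

Two natural questions are left open. We do not know whether semiprojectivity descends
from $A_\C$ to $A$ for every separable real $C^*$-algebra. Nor do we know whether
Theorem \ref{thm:descent} holds for weak semiprojectivity, since our construction of
the sphere of lifts uses more than the weak semiprojectivity of $A_\C$.

\section{Preliminaries}

\subsection{Real Kirchberg algebras}
Unless we say otherwise, $C^*$-algebras are real, homomorphisms are real-linear
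$*$-homomorphisms, and $\otimes$ is the minimal tensor product over $\R$. We write
$\K$ for the compact operators on a separable infinite-dimensional Hilbert space, and
$e_{ik}$ for its matrix units.

The complexification $B_\C=B+iB$ of $B$ carries the conjugation
$\overline{b+ic}=b-ic$, which is a real-linear $*$-automorphism with fixed-point
algebra $B$. There is also an isometric homomorphism
\begin{equation}\label{eq:realification}
B_\C\longrightarrow M_2(B),\qquad
b+ic\longmapsto \begin{pmatrix} b&-c\\ c&b\end{pmatrix}.
\end{equation}
If $B$ is itself a complex $C^*$-algebra, then the homomorphisms $A\to B$ correspond
bijectively, and naturally in $B$, to the complex-linear homomorphisms $A_\C\to B$.

We call $A$ a \emph{real Kirchberg algebra} if $A_\C$ is separable, nuclear, simple
and purely infinite. Throughout the paper, $D=\OO_\infty^\R$ denotes the universal
real $C^*$-algebra generated by isometries $s_1,s_2,\dots$ with mutually orthogonal
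ranges. We will use the following results of Boersema, Ruiz and Stacey; for part (4)
see also \cite{boersema-ruiz}.

\begin{theorem}[\cite{brs}]\label{thm:brs}
\leavevmode
\begin{enumerate}
\item $D\cong D\otimes D\cong\bigotimes_{k=1}^\infty D$.
\item Any two unital homomorphisms $D\to D$ are approximately unitarily equivalent.
\item Every unital real Kirchberg algebra $A$ satisfies $A\cong A\otimes D$.
\item Every non-unital real Kirchberg algebra is isomorphic to $A\otimes\K$ for some
unital real Kirchberg algebra $A$.
\end{enumerate}
\end{theorem}

Recall also (see \cite{boersema-kunneth}) that the $K$-groups of $A$ and $A_\C$ are
related by an exact sequence
\begin{equation}\label{eq:wood}
\cdots\to KO_{i-1}(A)\xrightarrow{\ \eta\ }KO_i(A)\longrightarrow K_i(A_\C)
\longrightarrow KO_{i-2}(A)\to\cdots
\end{equation}
in which $\eta^3=0$.

\subsection{Semiprojectivity}
A separable $C^*$-algebra $A$ is \emph{semiprojective} if, for every $C^*$-algebra
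$B$ with closed ideals $J_1\subseteq J_2\subseteq\cdots$ and
$J=\overline{\bigcup_n J_n}$, every homomorphism $A\to B/J$ lifts to a homomorphism
$A\to B/J_n$ for some $n$. For a complex algebra such as $A_\C$, the definition is
read in the category of complex $C^*$-algebras. By the correspondence above, $A_\C$
is semiprojective exactly when $A$ has this lifting property for all complex $B$. In
particular, if $A$ is semiprojective then so is $A_\C$.

\begin{theorem}[\cite{enders}]\label{thm:enders}
A complex Kirchberg algebra which satisfies the UCT is semiprojective if and only if
its $K$-groups are finitely generated.
\end{theorem}

We will work with a sequential form of Loring's description of semiprojectivity by
stable relations \cite{loring}. For the rest of this subsection, $A$ is separable and
unital.

\begin{definition}\label{def:system}
A \emph{lifting system} $(\pi_n,\phi_n,f_n)$ for $A$ consists of unital surjective
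homomorphisms $\pi_n\colon B_n\to Q_n$, unital homomorphisms
$\phi_n\colon A\to Q_n$, and pointwise bounded functions $f_n\colon A\to B_n$, such
that
\begin{enumerate}
\item the induced map $f\colon A\to\prod B_n/\bigoplus B_n$ is a unital homomorphism;
\item $\|\pi_n(f_n(a))-\phi_n(a)\|\to0$ for all $a\in A$.
\end{enumerate}
The system is \emph{complex} if each $\pi_n$ is a complex-linear homomorphism of
complex $C^*$-algebras. A sequence $b_n\in B_n$, defined for all large $n$,
\emph{tracks} $a\in A$ if
\[ \pi_n(b_n)=\phi_n(a)\quad\text{and}\quad \|b_n-f_n(a)\|\to0 . \]
For rectangular matrices, tracking is understood entrywise.
\end{definition}

Tracking is compatible with sums, products and adjoints. To see that tracking
sequences exist, put $I_n=\ker\pi_n$. The ideals $\bigoplus B_n$ and $\prod I_n$ of
$\prod B_n$ have intersection $\bigoplus I_n$, and the quotient by their sum is
$\prod Q_n/\bigoplus Q_n$. Thus $\prod B_n/\bigoplus I_n$ is the pullback of
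$\prod B_n/\bigoplus B_n$ and $\prod Q_n$ over $\prod Q_n/\bigoplus Q_n$, and the
pair $(f,(\phi_n))$ defines a homomorphism
\begin{equation}\label{eq:Phi}
\Phi\colon A\longrightarrow \textstyle\prod B_n/\bigoplus I_n .
\end{equation}
Choosing a preimage of $\Phi(a)$ of the same norm, we find that each $a\in A$ is
tracked by a sequence with $\|b_n\|\leq\|a\|$.

\begin{lemma}\label{lem:complex}
Suppose that $A_\C$ is semiprojective. Given a complex lifting system for $A$, there
are unital homomorphisms $\psi_n\colon A\to B_n$, defined for all large $n$, such
that $\psi_n(a)$ tracks $a$ for every $a\in A$.
\end{lemma}

\begin{proof}
The ideal $\bigoplus I_n$ is the closure of the increasing union of the ideals
$I_1\oplus\cdots\oplus I_m$. Hence \eqref{eq:Phi} lifts to
$\prod B_n/(I_1\oplus\cdots\oplus I_m)$ for some $m$. For $n>m$, let $\psi_n$ be the
$n$th coordinate of the lift. The projections $\psi_n(1)$ track $1$, so they equal
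$1$ for large $n$.
\end{proof}

Next we give a criterion for semiprojectivity which asks only for approximate lifts.
Let $\pi\colon B\to Q$ be a unital surjection and $\phi\colon A\to Q$ a unital
homomorphism. An \emph{approximate lift} of $\phi$ is a sequence of $*$-preserving
linear contractions $\Lambda_m\colon A\to B$ such that, in norm,
\[ \Lambda_m(1)\to1,\qquad \Lambda_m(aa')-\Lambda_m(a)\Lambda_m(a')\to0,\qquad
\pi(\Lambda_m(a))\to\phi(a) \]
for all $a,a'\in A$. Observe that $(\pi,\phi,\Lambda_m)$ is then a lifting system
indexed by $m$.

\begin{proposition}\label{prop:criterion}
Suppose that for every lifting system for $A$, every finite set $F\subseteq A$ and
every $\ve>0$, the following holds for all large $n$: there is an approximate lift
$(\Lambda_m)$ of $\phi_n$ with
\[ \limsup_{m\to\infty}\|\Lambda_m(a)-f_n(a)\|\leq\ve\qquad(a\in F). \]
Then $A$ is semiprojective.
\end{proposition}

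\begin{proof}
Let $(a_i)$ be a dense sequence of distinct elements in the unit ball of $A$. Let $P$
be the universal unital $C^*$-algebra generated by a sequence of contractions
$(t_i)$, and let $q\colon P\to A$ be the surjection with $q(t_i)=a_i$. Choose a dense
sequence $(y_k)$ in the unit ball of $\ker q$.

Given $\pi\colon B\to Q$ and $\phi\colon A\to Q$ as above, a \emph{model} for
$(\pi,\phi)$ is a sequence $b=(b_i)$ of contractions in $B$ with
$\pi(b_i)=\phi(a_i)$. It determines a unital homomorphism $\rho_b\colon P\to B$ with
$\rho_b(t_i)=b_i$, and $\pi\rho_b=\phi q$. Set
\[ \dist(b,b')=\sum_{i\geq1}2^{-i}\|b_i-b_i'\|,\qquad
\df(b)=\sum_{k\geq1}2^{-k}\|\rho_b(y_k)\| . \]
The models for $(\pi,\phi)$ form a complete metric space, on which the \emph{defect}
$\df$ is continuous. If $\df(b)=0$, then $\rho_b$ descends to a homomorphism $A\to B$
which lifts $\phi$. Moreover, by tracking each $a_i$ with contractions, we see that
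\begin{itemize}
\item[($*$)] in any lifting system there are models $b^{(n)}$ for $(\pi_n,\phi_n)$
such that $\|b_i^{(n)}-f_n(a_i)\|\to0$ for each $i$, and consequently
$\df(b^{(n)})\to0$.
\end{itemize}

We claim that for every $\ve>0$ there is $\delta(\ve)>0$, independent of
$(\pi,\phi)$, such that every model of defect less than $\delta(\ve)$ lies within
$\ve$ of models of arbitrarily small defect. If not, then for some $\ve$ there are
counterexamples $b^{(n)}$, which are models for pairs $(\pi_n,\phi_n)$, with
$\df(b^{(n)})\to0$. Choose a set-theoretic section $\sigma$ of $q$ with
$\sigma(a_i)=t_i$. Then the maps $f_n=\rho_{b^{(n)}}\circ\sigma$ define a lifting
system. Fix $k$ with $2^{1-k}<\ve/2$. By hypothesis, for large $n$ there is an
approximate lift $(\Lambda_m)$ of $\phi_n$ with
\[ \limsup_m\|\Lambda_m(a_i)-b_i^{(n)}\|\leq\ve/2\qquad(i\leq k). \]
Applying ($*$) to $(\pi_n,\phi_n,\Lambda_m)$, with $n$ fixed, gives models $c^{(m)}$
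for $(\pi_n,\phi_n)$ such that $\df(c^{(m)})\to0$ and
$\limsup_m\dist(c^{(m)},b^{(n)})<\ve$. This contradiction proves the claim.

Suppose now that $(\pi,\phi)$ has a model $b^{(1)}$ of defect less than
$\delta(1/2)$. The claim allows us to choose successive models with
\[ \dist(b^{(k)},b^{(k+1)})\leq2^{-k},\qquad
\df(b^{(k+1)})<\min\{\delta(2^{-k-1}),2^{-k}\} . \]
Their limit has defect zero, so $\phi$ lifts.

Finally, let $\phi\colon A\to B/J$ be as in the definition of semiprojectivity. By
functional calculus, $\phi(1)$ lifts to a projection in some $B/J_m$. Passing to the
corresponding corner, we may assume that $B$ and $\phi$ are unital. Let
$\pi_n\colon B/J_n\to B/J$ be the quotient map, choose a function
$\tau\colon A\to B$ which lifts $\phi$, and put $f_n(a)=\tau(a)+J_n$. Since
$\|b+J_n\|\to\|b+J\|$ for all $b\in B$, this gives a lifting system
$(\pi_n,\phi,f_n)$. By ($*$), some $(\pi_n,\phi)$ has a model of defect less than
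$\delta(1/2)$. Thus $\phi$ lifts to $B/J_n$.
\end{proof}

\subsection{The fuzzy sphere}\label{sec:fuzzy}
We recall Berezin's quantization of the $2$-sphere \cite{berezin}, also known as the
fuzzy sphere \cite{madore}. The matrices involved are a well-known source of
\emph{obstructions} to perturbation theorems (see for example
\cite{hastings-loring}), but we will use them to construct lifts.

Fix an integer $j\geq1$ and put $N=2j+1$. The irreducible representation of $SO(3)$
on $\C^N$ can be realized by real orthogonal matrices, as on the spherical harmonics
of degree $j$. Its self-adjoint infinitesimal generators $L_1,L_2,L_3$ then have
purely imaginary entries, and $L_1^2+L_2^2+L_3^2=j(j+1)1_N$. For $x\in S^2$, the
matrix $x\cdot L=\sum x_iL_i$ has $j$ as a simple eigenvalue. Let $p_j(x)$ be the
corresponding rank-one projection. Since $\overline{x\cdot L}=(-x)\cdot L$, we have
\begin{equation}\label{eq:antipode}
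\overline{p_j(x)}=p_j(-x).
\end{equation}
For a unital $C^*$-algebra $B$, define
\[ T_j\colon C(S^2,B_\C)\longrightarrow M_N(B_\C),\qquad
T_j(g)=N\int_{S^2}g(x)\otimes_\C p_j(x)\,dx, \]
where $dx$ is the rotation-invariant probability measure. We say that
$g\in C(S^d,B_\C)$ is \emph{symmetric} if $g(-x)=\overline{g(x)}$ for all $x$.

\begin{lemma}\label{lem:fuzzy}
The maps $T_j$ are unital and completely positive, and have the following properties.
\begin{enumerate}
\item $T_j$ sends the constant function $b$ to $b\otimes1_N$.
\item If $g$ is symmetric, then $T_j(g)\in M_N(B)$.
\item For all $g,h\in C(S^2,B_\C)$, we have $\|T_j(gh)-T_j(g)T_j(h)\|\to0$ as
$j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete positivity is clear. Schur's lemma gives $N\int p_j(x)\,dx=1_N$, which
proves (1). Part (2) follows from \eqref{eq:antipode} and the substitution
$x\mapsto-x$.

Since the $T_j$ are contractions, it suffices to prove (3) for elementary tensors,
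and hence for scalar-valued functions. The three-dimensional irreducible
representation of $SO(3)$ occurs exactly once in $M_N(\C)$. By equivariance, there is
therefore a scalar $c$ such that $T_j(x_i)=cL_i$ for $i=1,2,3$. From
\[ cNj(j+1)=\sum_i\Tr\big(T_j(x_i)L_i\big)
=N\int_{S^2}\Tr\big(p_j(x)\,x\cdot L\big)\,dx=Nj \]
we get $c=1/(j+1)$. Consequently
\[ \sum_i\big(T_j(x_i^2)-T_j(x_i)^2\big)=\frac1{j+1}\,1_N . \]
Each summand is positive by Kadison's inequality, so each tends to $0$. Thus the
coordinate functions lie in the multiplicative domain of the induced map
$C(S^2,\C)\to\prod_jM_{2j+1}(\C)/\bigoplus_jM_{2j+1}(\C)$. They generate $C(S^2,\C)$,
so this map is multiplicative.
\end{proof}

\section{Existence of Approximate Real Lifts}\label{sec:approximate}

Throughout this section, $A$ is a separable unital $C^*$-algebra such that $A_\C$ is
semiprojective, and $(\pi_n,\phi_n,f_n)$ is a lifting system for $A$. We also write
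$\pi_n$ for the induced maps on complexifications and on matrices.

\begin{lemma}\label{lem:sphere}
Let $d\geq0$. For all large $n$ there are unital homomorphisms
$\Gamma_n\colon A\to C(S^d,(B_n)_\C)$ such that, for every $a\in A$,
\begin{enumerate}
\item $\Gamma_n(a)$ is symmetric;
\item $\pi_n(\Gamma_n(a)(x))=\phi_n(a)$ for all $x\in S^d$;
\item $\sup_{x}\|\Gamma_n(a)(x)-f_n(a)\|\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, starting from the empty sphere $S^{-1}$. Suppose that
$\Gamma'_n$ has the required properties on the equator $S^{d-1}\subseteq S^d$, and
let $H$ be the closed upper hemisphere. Put
\[ Q_n'=\big\{(g,h)\in C(S^{d-1},(B_n)_\C)\oplus C(H,(Q_n)_\C):
\pi_n\circ g=h|_{S^{d-1}}\big\}. \]
The natural map $\pi_n'\colon C(H,(B_n)_\C)\to Q_n'$ is surjective. Indeed, we can
first lift $h$, and then correct the values on the equator by extending a function
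$S^{d-1}\to(\ker\pi_n)_\C$ to $H$.

Regard $\phi_n(a)$ and $f_n(a)$ as constant functions on $H$, and put
$\phi_n'(a)=(\Gamma_n'(a),\phi_n(a))$. Properties (2) and (3) of $\Gamma_n'$ show
that $(\pi_n',\phi_n',f_n)$ is a complex lifting system. Lemma \ref{lem:complex} now
gives unital homomorphisms $\Gamma_n\colon A\to C(H,(B_n)_\C)$ which restrict to
$\Gamma_n'$ on the equator and satisfy (2) and (3) on $H$. For $x\in -H$, define
\[ \Gamma_n(a)(x)=\overline{\Gamma_n(a)(-x)} . \]
The two definitions agree on the equator, because $\Gamma_n'(a)$ is symmetric. Since
conjugation is a real-linear $*$-automorphism fixing $B_n$ and commuting with
$\pi_n$, the extended maps are homomorphisms which satisfy (1)--(3).
\end{proof}

The next proposition is the heart of the paper. It produces approximate real lifts at
the cost of one tensor factor $D$.

\begin{proposition}\label{prop:main}
Suppose that $A=A'\otimes D$. For all large $n$ there is an approximate lift
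$(\Theta_{n,j})_{j\geq1}$ of $\phi_n|_{A'}$ such that
$\pi_n\circ\Theta_{n,j}=\phi_n|_{A'}$ for every $j$, and
\begin{equation}\label{eq:uniform}
\lim_{n\to\infty}\ \sup_{j\geq1}\|\Theta_{n,j}(a)-f_n(a)\|=0\qquad(a\in A').
\end{equation}
\end{proposition}

\begin{proof}
We view $A'$ and $D$ as commuting unital subalgebras of $A$. Let $\Gamma_n$ be given
by Lemma \ref{lem:sphere} with $d=2$. Evaluating $\Gamma_n$ at a fixed point of $S^2$
and applying \eqref{eq:realification}, we obtain unital homomorphisms
\[ \theta_n\colon A\longrightarrow M_2(B_n) \]
such that $\theta_n(a)$ tracks $a\otimes1_2$ for each $a\in A$.

We begin by decomposing the unit of $B_n$ in a way that does not depend on $j$. Put
$r_k=1-\sum_{i=1}^ks_is_i^*\in D$. The row
\[ y=\begin{pmatrix}s_1^2& s_1r_1& r_1\end{pmatrix}\in M_{1,3}(D) \]
satisfies $yy^*=1$ and $y^*y=1\oplus(r_1\otimes1_2)$. Choose rows
$y_n\in M_{1,3}(B_n)$ which track $y$. The projections $P_n=1\oplus\theta_n(r_1)$
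track $y^*y$, so we may replace $y_n$ by $y_nP_n$. For large $n$, put
$z_n=(y_ny_n^*)^{-1/2}y_n$. Then $z_n$ tracks $y$, and $z_nz_n^*=1$. Moreover,
$z_n^*z_n$ is a subprojection of $P_n$ whose distance from $P_n$ tends to $0$, so
$z_n^*z_n=P_n$ for large $n$. Writing $z_n=\begin{pmatrix}u_n&v_n\end{pmatrix}$ with
$u_n\in B_n$ and $v_n\in M_{1,2}(B_n)$, we have
\begin{equation}\label{eq:uv}
u_n^*u_n=1,\qquad u_n^*v_n=0,\qquad v_n^*v_n=\theta_n(r_1),\qquad
u_nu_n^*+v_nv_n^*=1 .
\end{equation}

Now, for each $j\geq1$, consider the row
\[ S_{n,j}=\begin{pmatrix}u_n& v_n\theta_n(s_2)&\cdots&
v_n\theta_n(s_{j+1})\end{pmatrix}\in M_{1,2j+1}(B_n). \]
Since $r_1=\sum_{i=2}^{j+1}s_is_i^*+r_{j+1}$, the relations \eqref{eq:uv} give
\begin{equation}\label{eq:S}
S_{n,j}^*S_{n,j}=1_{2j+1},\qquad S_{n,j}S_{n,j}^*+v_n\theta_n(r_{j+1})v_n^*=1 .
\end{equation}
By Lemma \ref{lem:fuzzy}(2), $T_j(\Gamma_n(a))$ belongs to $M_{2j+1}(B_n)$. We can
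therefore define $\Theta_{n,j}\colon A'\to B_n$ by
\begin{equation}\label{eq:Theta}
\Theta_{n,j}(a)=S_{n,j}\,T_j(\Gamma_n(a))\,S_{n,j}^*
+v_n\,\theta_n(ar_{j+1})\,v_n^* .
\end{equation}
The second summand is a homomorphism of $A'$, because $r_{j+1}\leq r_1$ commutes with
$A'$. By \eqref{eq:S} the two summands lie in complementary corners of $B_n$, so
$\Theta_{n,j}$ is a unital $*$-preserving linear contraction. For fixed $n$, Lemma
\ref{lem:fuzzy}(3) shows that $\Theta_{n,j}$ is asymptotically multiplicative as
$j\to\infty$.

The entries of $\pi_n(S_{n,j})$, $\pi_n(v_n)$ and $\pi_n(\theta_n(r_{j+1}))$ lie in
$\phi_n(D)$, and so they commute with $\phi_n(A')$. Also,
$\pi_n(T_j(\Gamma_n(a)))=\phi_n(a)\otimes1_{2j+1}$ and
$\pi_n(\theta_n(a))=\phi_n(a)\otimes1_2$. It follows from \eqref{eq:S} that
$\pi_n(\Theta_{n,j}(a))=\phi_n(a)$ for all $a\in A'$.

It remains to prove \eqref{eq:uniform}. Fix $a\in A'$, write $b_n=f_n(a)$, and let
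$\ve_n$ be the largest of the three numbers
\[ \sup_x\|\Gamma_n(a)(x)-b_n\|,\qquad \|u_nb_n-b_nu_n\|,\qquad
\|v_n(b_n\otimes1_2)-b_nv_n\| . \]
The entries of $z_n$ track elements of $D$, which commute with $a$. Together with
Lemma \ref{lem:sphere}(3), this shows that $\ve_n\to0$. We have
\[ \|\theta_n(a)-b_n\otimes1_2\|\leq\ve_n\quad\text{and}\quad
\|T_j(\Gamma_n(a))-b_n\otimes1_{2j+1}\|\leq\ve_n . \]
Thus $T_j(\Gamma_n(a))$ is within $2\ve_n$ of the block diagonal matrix
$b_n\oplus\theta_n(a)\oplus\cdots\oplus\theta_n(a)$, which has $j$ blocks equal to
$\theta_n(a)$. Substituting this matrix into \eqref{eq:Theta}, we find that
$\Theta_{n,j}(a)$ is within $2\ve_n$ of
\begin{align*}
u_nb_nu_n^*+v_n\,\theta_n\Big(\sum_{i=2}^{j+1}s_ias_i^*+ar_{j+1}\Big)v_n^*
&=u_nb_nu_n^*+v_n\theta_n(ar_1)v_n^*\\
&=u_nb_nu_n^*+v_n\theta_n(a)v_n^* .
\end{align*}
This element no longer depends on $j$, and it is within $3\ve_n$ of
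$b_n(u_nu_n^*+v_nv_n^*)=b_n$. Hence $\|\Theta_{n,j}(a)-b_n\|\leq5\ve_n$ for every
$j$.
\end{proof}

To recover the missing tensor factor, we apply Proposition \ref{prop:main} twice,
omitting a different factor each time. The unitaries that we use to move one factor
into another are familiar from the theory of strongly self-absorbing algebras
\cite{toms-winter}.

\begin{proposition}\label{prop:whole}
Suppose that $A\cong A\otimes D$. Let $F\subseteq A$ be finite and let $\ve>0$. For
all large $n$, there is an approximate lift $(\Lambda_m)$ of $\phi_n$ such that
$\limsup_m\|\Lambda_m(a)-f_n(a)\|\leq\ve$ for all $a\in F$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:brs}(1), we have $A\cong A\otimes D\otimes D\otimes\cdots$.
Approximate lifts consist of contractions, and
$\limsup_n\|f_n(a)-f_n(a')\|\leq\|a-a'\|$ for all $a,a'\in A$. After decreasing $\ve$
and perturbing $F$, we may therefore assume that $F$ involves only finitely many of
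the tensor factors. Regrouping the factors, we can write
\[ A=A_0\otimes D_1\otimes D_2\otimes D_3,\qquad F\subseteq A_0,\qquad
D_i\cong D . \]
Consider the subalgebras $A'=A_0\otimes D_2\otimes D_3$ and
$A''=A_0\otimes D_1\otimes D_3$. By Proposition \ref{prop:main}, for each large $n$
there are approximate lifts $(\Theta'_j)$ of $\phi_n|_{A'}$ and $(\Theta''_j)$ of
$\phi_n|_{A''}$, with $\pi_n\Theta_j'=\phi_n|_{A'}$ and
$\pi_n\Theta_j''=\phi_n|_{A''}$, such that
\begin{equation}\label{eq:close}
\|\Theta_j'(a)-f_n(a)\|\leq\ve/3,\qquad\|\Theta_j''(a)-f_n(a)\|\leq\ve/3
\qquad(a\in F,\ j\geq1).
\end{equation}
Fix such an $n$.

Choose an isomorphism $\beta$ from $D_1\otimes D_3$ onto its subalgebra
$1\otimes D_3$. By Theorem \ref{thm:brs}(2), there are unitaries
$w_m\in D_1\otimes D_3$ with $w_m\beta(x)w_m^*\to x$ for all $x\in D_1\otimes D_3$.
Let $\alpha=\id_{A_0\otimes D_2}\otimes\beta\colon A\to A'$. Then $\alpha$ fixes $F$,
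and $w_m\alpha(a)w_m^*\to a$ for all $a\in A$. Since $w_m\in A''$, we can define
$*$-preserving linear contractions
\[ \Lambda_{m,j}\colon A\to B_n,\qquad
\Lambda_{m,j}(a)=\Theta_j''(w_m)\,\Theta_j'(\alpha(a))\,\Theta_j''(w_m)^* . \]
These satisfy $\pi_n(\Lambda_{m,j}(a))=\phi_n(w_m\alpha(a)w_m^*)$.

Fix $m$ and let $j\to\infty$. The elements $\Theta_j''(w_m)$ are asymptotically
unitary, so the maps $\Lambda_{m,j}$ are asymptotically unital and multiplicative. If
$a\in F$, then $a$ and $w_m$ are commuting elements of $A''$, and hence
\[ \|\Theta_j''(w_m)\Theta_j''(a)\Theta_j''(w_m)^*-\Theta_j''(a)\|\to0 . \]
Combined with \eqref{eq:close}, this gives
$\limsup_j\|\Lambda_{m,j}(a)-f_n(a)\|\leq\ve$.

Now fix a dense sequence in $A$. For each $m$, choose $j(m)$ so large that
$\Lambda_m=\Lambda_{m,j(m)}$ is unital to within $1/m$, is multiplicative to within
$1/m$ on the first $m$ terms of the sequence, and is within $\ve+1/m$ of $f_n$ on
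$F$. Then $(\Lambda_m)$ is the required approximate lift.
\end{proof}

\section{Semiprojectivity of Real Kirchberg Algebras}\label{sec:main}

We can now prove the descent theorem.

\begin{theorem}\label{thm:descent}
Let $A$ be a separable unital real $C^*$-algebra with
$A\cong A\otimes\OO_\infty^\R$. Then $A$ is semiprojective if and only if $A_\C$ is
semiprojective.
\end{theorem}

\begin{proof}
We have already seen that semiprojectivity passes from $A$ to $A_\C$. If $A_\C$ is
semiprojective, then Proposition \ref{prop:whole} verifies the hypothesis of
Proposition \ref{prop:criterion}, and so $A$ is semiprojective.
\end{proof}

To treat the stable Kirchberg algebras, we need the following lemma. Over $\C$ it
goes back to Blackadar \cite{blackadar-shape, blackadar-simple}; we include a proof
which is valid over both fields.

\begin{lemma}\label{lem:stable}
Let $A$ be a separable unital real or complex $C^*$-algebra which contains isometries
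$s_1,s_2$ with $s_1^*s_2=0$. Then $A$ is semiprojective if and only if $A\otimes\K$
is.
\end{lemma}

\begin{proof}
Let $B$, $J_n$ and $J$ be as in the definition of semiprojectivity.

Suppose that $A\otimes\K$ is semiprojective, and let $\phi\colon A\to B/J$ be a
homomorphism. Lift $\phi\otimes\id$ to $\Psi\colon A\otimes\K\to(B/J_n)\otimes\K$.
Put $p=\Psi(1\otimes e_{11})$, and let $e$ be the multiplier $1\otimes e_{11}$ of
$(B/J_n)\otimes\K$. Since $p-epe$ vanishes modulo $J\otimes\K$, its norm can be made
arbitrarily small by increasing $n$. Then $epe$ has a spectral projection $p'\leq e$
which is close to $p$ and agrees with $p$ modulo $J\otimes\K$. The partial isometry
$v=p'p(pp'p)^{-1/2}$, where the inverse is taken in the corner of $p$, lifts
$\phi(1)\otimes e_{11}$. Thus $a\mapsto v\Psi(a\otimes e_{11})v^*$ takes values in
$(B/J_n)\otimes e_{11}$ and lifts $\phi$.

Conversely, suppose that $A$ is semiprojective, and let
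$\phi\colon A\otimes\K\to B/J$ be a homomorphism. After replacing $B$ by some
$B/J_n$, we can lift $a\mapsto\phi(a\otimes e_{11})$ to a homomorphism
$\psi\colon A\to B$. It suffices to find lifts $w_i\in B$ of $\phi(1\otimes e_{i1})$
with $w_i^*w_k=\delta_{ik}\psi(1)$, for then
$a\otimes e_{ik}\mapsto w_i\psi(a)w_k^*$ lifts $\phi$.

Suppose that $w_1,\dots,w_{k-1}$ have been chosen, together with a provisional
element $w$ which has all the properties required of $w_k$. When $k=1$ we take
$w=\psi(1)$. Consider the rows
\begin{align*}
X_0&=\begin{pmatrix}s_1\otimes e_{k1}&s_2\otimes e_{k1}\end{pmatrix},\\
X_1&=\begin{pmatrix}1\otimes e_{k+2,1}&1\otimes e_{k+3,1}\end{pmatrix},\\
X_2&=\begin{pmatrix}1\otimes e_{k1}&1\otimes e_{k+1,1}\end{pmatrix}.
\end{align*}
These are partial isometries with a common source projection, and
$X_{l-1}^*X_l=0$ for $l=1,2$. Hence a suitable real multiple $h_l$ of
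$X_lX_{l-1}^*-X_{l-1}X_l^*$ satisfies $\exp(h_l)X_{l-1}=X_l$. Each $h_l$ is
skew-adjoint and orthogonal to $\sum_{i<k}1\otimes e_{ii}$. So $\phi(h_l)$ has a
skew-adjoint lift $\tilde h_l\in B$ which is orthogonal to $\sum_{i<k}w_iw_i^*$. Put
\[ \begin{pmatrix}w_k&w'\end{pmatrix}
=\exp(\tilde h_2)\exp(\tilde h_1)\begin{pmatrix}w\psi(s_1)&w\psi(s_2)\end{pmatrix}. \]
This row lifts $\phi(X_2)$. Its entries are partial isometries with source $\psi(1)$,
whose ranges are orthogonal to each other and to those of $w_1,\dots,w_{k-1}$. We
keep $w_k$ and continue the induction with the provisional element $w'$.
\end{proof}

\begin{theorem}\label{thm:kirchberg}
A real Kirchberg algebra $A$ is semiprojective if and only if $A_\C$ is
semiprojective. If $A_\C$ satisfies the UCT, then the following are equivalent.
\begin{enumerate}
\item $A$ is semiprojective.
\item $K_0(A_\C)$ and $K_1(A_\C)$ are finitely generated.
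\item $KO_i(A)$ is finitely generated for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is unital, the first assertion follows from Theorem \ref{thm:brs}(3) and
Theorem \ref{thm:descent}. Otherwise, $A\cong A_1\otimes\K$ for a unital real
Kirchberg algebra $A_1$. Since $A_1\cong A_1\otimes D$, Lemma \ref{lem:stable}
applies both to $A_1$ and to $(A_1)_\C$, and it reduces the assertion to the unital
case. Theorem \ref{thm:enders} now gives the equivalence of (1) and (2).

The sequence \eqref{eq:wood} shows at once that (3) implies (2). If (2) holds, the
same sequence shows that $KO_i(A)/\eta KO_{i-1}(A)$ is finitely generated for all
$i$. Each successive quotient in the filtration
\[ KO_i(A)\supseteq\eta KO_{i-1}(A)\supseteq\eta^2KO_{i-2}(A)
\supseteq\eta^3KO_{i-3}(A)=0 \]
is a quotient of one of these groups, so (3) holds.
\end{proof}

\begin{corollary}\label{cor:exotic}
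Every real form of a simple Cuntz--Krieger algebra is semiprojective. In particular,
the exotic Cuntz algebra $\E_n$ is semiprojective for every odd $n\geq3$.
\end{corollary}

\begin{proof}
The simple Cuntz--Krieger algebras, which include the $\OO_n$ for $2\leq n<\infty$,
are Kirchberg algebras, and they are semiprojective by \cite{blackadar-shape}. Apply
the first assertion of Theorem \ref{thm:kirchberg}, which does not depend on Theorem
\ref{thm:enders}.
\end{proof}

\section{Appendix -- odd quantizations of spheres}\label{sec:appendix}

Lemma \ref{lem:sphere} produces symmetric families of complex lifts over spheres of
every dimension, but in Proposition \ref{prop:main} we used only $S^2$. What we
needed from it was a sequence of almost multiplicative maps into real matrix algebras
of \emph{odd} size, since $\theta_n$ can only cancel copies of $\phi_n$ in pairs. In
this section we determine which spheres have this property.

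Let $C_d$ be the real $C^*$-algebra of symmetric functions in $C(S^d,\C)$. By an
\emph{odd quantization} of $S^d$ we mean an asymptotically multiplicative sequence of
unital $*$-preserving linear contractions $R_k\colon C_d\to M_{N_k}(\R)$ in which
every $N_k$ is odd.

\begin{proposition}
The sphere $S^d$ has an odd quantization if and only if $d\geq2$.
\end{proposition}

\begin{proof}
If $d\geq2$, compose the restriction $C_d\to C_2$ with the maps $T_j$ of Lemma
\ref{lem:fuzzy} for $B=\R$.

Suppose that $d\leq1$ and that $(R_k)$ is an odd quantization. View $S^d$ as a subset
of the unit circle in $\R^2$. The functions $ix_1$ and $ix_2$ are commuting
skew-adjoint elements of $C_d$ whose squares sum to $-1$. Thus $X_k=R_k(ix_1)$ and
$Y_k=R_k(ix_2)$ are real skew-symmetric matrices, and $Z_k=X_k+iY_k$ satisfies
\[ \|Z_k^*Z_k-1\|=\|-X_k^2-Y_k^2-i(X_kY_k-Y_kX_k)-1\|\longrightarrow0 . \]
So $Z_k$ is invertible for large $k$. This is impossible, since a skew-symmetric
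matrix of odd size has determinant zero.
\end{proof}

\end{document}
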